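# DERIVED LENGTHS OF NORMAL SUBGROUPS AND CHARACTERS OF LEAST DEGREE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

All groups in this paper are finite. The set $\mathrm{cd}(G)$ of irreducible character degrees of a solvable group $G$ is known to control the derived length $\mathrm{dl}(G)$. Taketa's argument gives $\mathrm{dl}(G)\le|\mathrm{cd}(G)|$ for M-groups (Theorem 5.12 of **[5]**), and T. R. Berger **[1]** obtained the same inequality for groups of odd order. For solvable groups in general, I. M. Isaacs **[4]** proved the bound $3|\mathrm{cd}(G)|-2$, and D. Gluck **[3]** proved the bound $2|\mathrm{cd}(G)|$.

Isaacs and G. Knutson **[6]** posed the corresponding problem for a normal subgroup $N$ of an arbitrary group $G$, using the sets
$$\mathrm{Irr}(G|N)=\{\chi\in\mathrm{Irr}(G)\mid N\not\subseteq\ker\chi\}$$
and
$$\mathrm{cd}(G|N)=\{\chi(1)\mid\chi\in\mathrm{Irr}(G|N)\}.$$
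Their first main theorem says that if $N$ is solvable, then $\mathrm{dl}(N)$ is bounded by a quadratic function of $|\mathrm{cd}(G|N)|$, and by a linear function if $G$ is solvable too. We prove both assertions with one short argument, which gives the linear bound for every $G$.

**THEOREM A.** *If $N$ is a solvable normal subgroup of an arbitrary finite group $G$, then $\mathrm{dl}(N)\le 3|\mathrm{cd}(G|N)|$.*

This follows at once from a statement about a single character.

**THEOREM B.** *Let $N\triangleleft G$ with $N$ solvable, and let $\chi$ be a member of $\mathrm{Irr}(G|N)$ of least degree. Then $N'''\subseteq\ker\chi$.*

The two bounds in **[6]** have unrelated proofs. The quadratic bound combines a Taketa argument on $p$-parts of degrees, which handles nilpotent $N$, with a bound on the Fitting height obtained from characters of largest degree and their vanishing-off subgroups. The linear bound is deduced from Theorem 6 of **[4]**, which is our Theorem B for solvable $G$, and which depends on the Fong–Swan theorem. Recently K. Dastouri (Corollary 3.7 of **[2]**) used that result of Isaacs to obtain a linear bound when $N$ is a $\pi$-group and $G$ is $\pi$-separable with a solvable Hall $\pi$-subgroup. We know of no earlier linear bound for arbitrary $G$. Our proof uses none of these results, and it needs only textbook facts. We do not reprove the separate theorems of **[6]** on the cases $|\mathrm{cd}(G|N)|\le3$.

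The overall plan is due to Isaacs **[4]**, and it also appears in Section 6 of **[6]**. One finds a chief factor $V$ whose dimension is small compared with $\chi(1)$, and one converts the action on $V$ into a complex representation that contradicts the choice of $\chi$. In those papers the conversion is made by lifting to characteristic zero, and this is what requires a solvability hypothesis on $G$. We lift only the action of a normal subgroup of order prime to $|V|$, and we let $G$ act by conjugation on the resulting complex matrix algebra. Conjugation of this kind is a familiar device in Clifford theory; our contribution is to use it in place of the Fong–Swan theorem. It may square the dimension, but we can afford this because $\dim V$ is at most logarithmic in $\chi(1)$.

## 2. Two lemmas.

We first record how the least degree will be used. For permutation modules, this is Taketa's observation. (Compare Lemma 5.1 of **[6]**.)

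**(2.1) LEMMA.** *Let $N\triangleleft G$ act nontrivially on a $\mathbb CG$-module $W$, and put $a=\min\mathrm{cd}(G|N)$. Then $a\le\dim W$, and the inequality is strict if $G$ fixes a nonzero vector of $W$.*

**Proof.** By Maschke's theorem, $N$ acts nontrivially on some irreducible summand of $W$. This summand has dimension at least $a$ and contains no nonzero $G$-fixed vector. ∎

Given a prime $p$, let $k$ be an algebraic closure of $GF(p)$. We shall use the following standard facts, which are contained in Theorem 15.13, Corollary 6.28 and Corollary 11.31 of **[5]**, respectively.

(a) The irreducible Brauer characters of a $p'$-group at the prime $p$ are its ordinary irreducible characters.

(b) If $Q$ is a normal $p'$-subgroup of $P$ and $P/Q$ is a $p$-group, then every $P$-invariant member of $\mathrm{Irr}(Q)$ extends to $P$.

(c) Let $Q\triangleleft T$, and let $\theta\in\mathrm{Irr}(Q)$ be $T$-invariant. If $\theta$ extends to $P$ for every Sylow subgroup $P/Q$ of $T/Q$, then $\theta$ extends to $T$.

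The next lemma is a known consequence of these. (See Chapter 8 of **[8]**.)

**(2.2) LEMMA.** *Let $Q$ be a normal $p'$-subgroup of $T$. Suppose that $U$ is a $kT$-module whose restriction to $Q$ is irreducible, with Brauer character $\theta$. Then $\theta$ extends to an ordinary character of $T$.*

**Proof.** By (a), we have $\theta\in\mathrm{Irr}(Q)$, and $\theta$ is $T$-invariant because it is the restriction of a Brauer character of $T$. Let $P/Q$ be a Sylow $r$-subgroup of $T/Q$. If $r=p$, then $\theta$ extends to $P$ by (b). If $r\ne p$, then $P$ is a $p'$-group, and by (a), its Brauer character on $U$ is an ordinary character extending $\theta$. Now apply (c). ∎

## 3. Small modules.

In this section we show that a solvable normal subgroup acts as an abelian group on the modules that will concern us.

**(3.1) THEOREM.** *Let $1<N\triangleleft G$ with $N$ solvable, and put $a=\min\mathrm{cd}(G|N)$. Let $V$ be an irreducible $G$-module of dimension $2m$ over $GF(p)$, where $p$ is prime and $p^m\le a$. Then $N'$ acts trivially on $V$.*

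**Proof.** Suppose not. Factoring out the kernel of the action cannot decrease $a$, so we may assume that $G$ is faithful on $V$ and that $N$ is nonabelian. Let $Q=\mathbf F(N)$ be the Fitting subgroup. Its Sylow $p$-subgroup is normal in $G$ and so acts trivially on the irreducible module $V$. Hence $Q$ is a $p'$-group. By (a), the Brauer character $\varphi$ of $Q$ on $V$ is an ordinary character. It is faithful and $G$-invariant, and it has degree $2m$.

Since $N$ is solvable, $\mathbf C_N(Q)=\mathbf Z(Q)$, and this is proper in the nonabelian group $N$. Choose $x\in Q$ and $y\in N$ with $x^y\ne x$. As $\varphi$ is faithful, it has an irreducible constituent $\theta$ whose representation takes different values at $x$ and $x^y$. In particular, $\theta\ne1_Q$. Write $f=\theta(1)$ and $e=[\varphi,\theta]$, and let $t$ be the number of $G$-conjugates of $\theta$. Each conjugate occurs $e$ times in $\varphi$, and so
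$$etf\le 2m.\tag{1}$$

Let $B$ be the sum of the $t$ simple components of the group algebra $\mathbb CQ$ that correspond to these conjugates. Then $\dim B=tf^2$, and $G$ acts on $B$ by conjugation, fixing the identity element $\varepsilon$ of $B$. By the choice of $\theta$, we have $(x\varepsilon)^y=x^y\varepsilon\ne x\varepsilon$, so $N$ acts nontrivially on $B$. Lemma 2.1 gives
$$p^m\le a<tf^2.\tag{2}$$

Suppose that $e\ge2$. Then $tf\le m$ by (1), and (2) yields $p^m<tf^2\le m^2$. The inequality $p^m<m^2$ holds only for $p=2$ and $m=3$. Thus $tf\le3$ and $tf^2=9$, so that $f=3$ and $\varphi=2\theta$. Every element of $\mathbf Z(Q)$ therefore acts as a scalar on $V\otimes k$. Its matrix on $V$ has entries in $GF(2)$, so the scalar is $1$. Hence $\mathbf Z(Q)=1$, which is impossible for the nontrivial nilpotent group $Q$.

Thus $e=1$, and the completely reducible $kQ$-module $V\otimes k$ has exactly one irreducible submodule $U$ with Brauer character $\theta$. By uniqueness, $U$ is invariant under the stabilizer $T$ of $\theta$ in $G$, and so $\theta$ extends to an ordinary character of $T$ by Lemma 2.2. Inducing this extension to $G$, we obtain a character of degree $tf$ whose kernel does not contain $N$, since $\theta\ne1_Q$. Lemma 2.1 and (1) now give
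$$a\le tf\le 2m\le p^m\le a.$$
Hence $a=tf=p^m$. Since $f$ divides the $p'$-number $|Q|$, we have $f=1$. But then $tf^2=a$, contrary to (2). ∎

Note that (1) and (2) alone give $2^m<4m^2$, which is false for $m\ge8$. The last two paragraphs of the proof, and with them Lemma 2.2, are needed only when $m\le7$.

## 4. The least degree.

It remains to find a module to which Theorem 3.1 applies. It is supplied by the classical analysis of a minimal nonabelian normal subgroup of a primitive linear group, which we carry out in full. (Compare Section 1 of **[7]**.)

**Proof of Theorem B.** Take a counterexample with $|G|$ as small as possible, and write $a=\chi(1)$. The hypotheses are inherited by $G/\ker\chi$ and the image of $N$, so $\chi$ is faithful.

We claim that $\chi$ is primitive. Suppose that $\chi=\psi^G$, where $H<G$ and $\psi\in\mathrm{Irr}(H)$. The permutation module on the cosets of $H$ has dimension $|G:H|\le a$ and has a nonzero fixed vector. By Lemma 2.1, $N$ acts trivially on it, and so $N\subseteq H$. Since $\ker\chi$ is the core of $\ker\psi$ in $G$, we have $\psi\in\mathrm{Irr}(H|N)$. For any $\xi\in\mathrm{Irr}(H|N)$, the kernel of $\xi^G$ does not contain $N$, so Lemma 2.1 gives $\xi^G(1)\ge a=\psi^G(1)$. Thus $\psi$ has least degree in $\mathrm{Irr}(H|N)$, and $N'''\subseteq\ker\psi$ by the minimality of $|G|$. As $N'''\triangleleft G$, it follows that $N'''\subseteq\ker\chi$. This contradiction proves the claim.

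By the Clifford correspondence, the restriction of $\chi$ to any normal subgroup is now a multiple of an irreducible character. In particular, abelian normal subgroups of $G$ are represented by scalars, and so they are central.

Since $N''$ is nonabelian, we can choose $E\subseteq N''$ minimal subject to being nonabelian and normal in $G$. Put $Z=E\cap\mathbf Z(G)$. Every normal subgroup of $G$ properly contained in $E$ is abelian and hence lies in $Z$. This applies to $\mathbf Z(E)$ and, since $E$ is solvable, to $E'$. Therefore $Z=\mathbf Z(E)$, and $V=E/Z$ is an abelian chief factor of $G$. We regard $V$ as an irreducible $G$-module over $GF(p)$ for the appropriate prime $p$.

Let $\eta$ be the irreducible constituent of $\chi_E$. If $x\in E-Z$, then $x$ is conjugate in $E$ to $xz$ for some nonidentity element $z\in Z$. As $z$ is represented by a scalar $\omega\ne1$, we get $\eta(x)=\omega\eta(x)$, and so $\eta(x)=0$. Consequently,
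$$1=[\eta,\eta]=\frac{|Z|\,\eta(1)^2}{|E|},$$
and $|V|=\eta(1)^2$. Thus $\dim V=2m$ for an integer $m$ with $p^m=\eta(1)\le a$.

Theorem 3.1 now gives $[E,N']\subseteq Z$, and hence $[E,N',N']=1=[N',E,N']$. By the three subgroups lemma, $N''$ centralizes $E$. This is a contradiction, because $E$ is a nonabelian subgroup of $N''$. ∎

**Proof of Theorem A.** We use induction on $n=|\mathrm{cd}(G|N)|$. If $n=0$, then $N=1$ and $\mathrm{dl}(N)=0$. Otherwise, Theorem B shows that the subset $\mathrm{cd}(G|N''')$ of $\mathrm{cd}(G|N)$ omits the least member, and so
$$\mathrm{dl}(N)\le3+\mathrm{dl}(N''')\le3+3(n-1)=3n.\qquad∎$$

We close with two remarks. First, $N'''$ cannot be replaced by $N''$ in Theorem B, as is shown by an example discussed in Section 6 of **[6]**. For $G=GL(2,3)$ and $N=SL(2,3)$, the least member of $\mathrm{cd}(G|N)$ is $2$, and $G$ has a faithful irreducible character of this degree, while $N''>1$.

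Second, the particular quadratic function found in **[6]** is $n(n+1)/2$, which is smaller than $3n$ only for $1\le n\le4$. If one stops our induction at two degrees and quotes the theorem of **[6]** that $\mathrm{dl}(N)\le n$ for $n\le2$, one obtains $\mathrm{dl}(N)\le3n-4<n(n+1)/2$ for all $n\ge2$.
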